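\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IP}{\mathrm{IP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cS}{\mathcal{S}}

\title{Tree Separators and Partial Totally Balanced Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mestre (STACS 2008) proved that Partial Totally Balanced Cover satisfies
$\IP\le(1+3^{1-k})\,\LP+k\,c_{\max}$ for every integer $k\ge1$, and that for
large $k$ the additive term cannot be halved. We give short proofs of both
statements.

For the upper bound we take two optimal solutions of the Lagrangian relaxation,
cut a tree on their sets at $k$ vertices, and let the solutions trade pieces. The
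argument does not depend on how the solutions were computed, and it gives the
slightly better factor $1+2/(3^k-1)$. The lower bound follows by counting the
vertices that a cover takes from each level of a binary tree.
\end{abstract}

\section{Introduction}

Lagrangian relaxation is a standard way of dealing with one awkward constraint in
an otherwise tractable problem. Partial Cover is a typical example. We are given
elements $U$ with nonnegative profits $p$, a collection $\cS$ of subsets of $U$
with nonnegative costs $c$, and a target $P$. We want a cheapest subcollection that
covers elements of total profit at least $P$.

Moving the coverage constraint into the objective produces two solutions, one on
each side of the target. The difficulty lies in merging them. We study this step
when the element-set incidence matrix is \emph{totally balanced}, that is, when no
submatrix is the edge-vertex incidence matrix of a cycle of length at least three.
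This case is called Partial Totally Balanced Cover (P-TBC).

\subsection{Related Work}

Kolen~\cite{K82} and Hoffman, Kolen and Sakarovitch~\cite{HKS85} solved the
prize-collecting version of Totally Balanced Cover. Answering a question of
Golovin, Nagarajan and Singh~\cite{GNS06}, Mestre~\cite[Section~4]{M08} gave almost
matching bounds on the integrality gap of P-TBC. His is the only proof of them that
we know. It runs Kolen's primal-dual algorithm on two infinitesimally close
multipliers, builds a merger graph from the two dual solutions, and traverses this
graph with two mutually recursive procedures. The cost of the result is then
charged to the dual variables.

We keep Mestre's plan of paying for one set to cut the coverage error by a factor
of three, and our gap example is a variant of his binary tree. Two other
ingredients are classical. One is the representation of totally balanced
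hypergraphs by subtrees of a tree; see Lehel~\cite{L85}. The other is a separator
lemma from the work of Chung, Graham and Pippenger on universal
graphs~\cite{CGP78} (see also~\cite[Lemmas 1 and 2]{Cnotes}): deleting $k$ vertices
from a large enough tree leaves components whose union has size within $\tau/3^k$
of a prescribed $\tau$. We adapt their argument to signed weights. Both ingredients
are proved below in the form we need. Exchanges between two Lagrangian optima have
been used before for budgeted spanning trees and matchings~\cite{RG96,BBGS11}.

\subsection{Our Results and Outline of the Paper}

We prove both halves of Mestre's integrality gap theorem
(Theorem~\ref{thm:gap}). The only results we quote are
Facts~\ref{fact:integral} and~\ref{fact:order}, two standard properties of totally
balanced matrices that are also taken as given in~\cite{M08}.

Section~\ref{sec:LR} produces the two solutions, and Section~\ref{sec:TBC} merges
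them. The proof is shorter for two reasons. First, our tree is read directly off the
matrix, so there are no executions of an algorithm to compare. Second, we bound the
cost of the merged solution by observing that the \emph{opposite} merge cannot beat
the Lagrangian optimum, so there are no dual variables to charge. What remains is a
statement about weighted trees, proved by a single induction.
Section~\ref{sec:example} gives the lower bound, without having to identify an
optimal fractional or integral solution.

\section{Lagrangian relaxation}\label{sec:LR}

Let $A=\{a_{ij}\}$ be the incidence matrix, with $a_{ij}=1$ when element $i$ lies
in set $j$. We assume that $A$ is totally balanced. For $Z\subseteq\cS$, let $c(Z)$
be its cost and $p(Z)$ the profit of the elements it covers. Let $p(U)$ be the total
profit and $c_{\max}=\max_j c_j$. We compare
\begin{align*}
\IP&=\min\{\,c(Z) : Z\subseteq\cS,\ p(Z)\ge P\,\},\\
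\LP&=\min\{\,c\cdot x : Ax+r\ge \mathbf 1,\ \ p\cdot r\le p(U)-P,\ \ x,r\ge0\,\}.
\end{align*}
We assume that the instance is feasible and that $P>0$, since otherwise there is
nothing to prove.

\begin{fact}[\cite{K82,HKS85}]\label{fact:integral}
If $A$ is totally balanced and $c,\pi\ge0$, then the linear program
$\min\{c\cdot x+\pi\cdot r : Ax+r\ge\mathbf 1,\ x,r\ge0\}$ has an optimal solution
with entries in $\{0,1\}$.
\end{fact}

\begin{lemma}\label{lem:two}
There are $\lambda\ge0$ and $X,Y\subseteq\cS$ with $p(X)\le P\le p(Y)$ such that
\begin{align}
c(X)+\lambda\,(P-p(X))&\le\LP,\label{eq:X}\\
c(Y)-\lambda\,p(Y)&\le c(Z)-\lambda\,p(Z)\quad\text{for all }Z\subseteq\cS.\label{eq:Y}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda\ge0$ let $g(\lambda)=\min_Z\,[\,c(Z)+\lambda(P-p(Z))\,]$. If $(x,r)$
attains $\LP$, then Fact~\ref{fact:integral} with $\pi=\lambda p$ gives
\[
\LP\ \ge\ c\cdot x+\lambda\,p\cdot r-\lambda\,(p(U)-P)\ \ge\ g(\lambda).
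\]
So $g$ is bounded above. Being a minimum of finitely many affine functions, it
attains its maximum at some $\lambda\ge0$. Some minimizer $Y$ at this $\lambda$ has
$p(Y)\ge P$, or else a small increase of $\lambda$ would increase $g$. If
$\lambda>0$, then by the symmetric argument some minimizer $X$ has $p(X)\le P$. If
$\lambda=0$, take $X=\emptyset$.
\end{proof}

\section{Partial Totally Balanced Cover}\label{sec:TBC}

\begin{theorem}\label{thm:gap}
For every instance of P-TBC and every integer $k\ge1$,
\[
\IP\ \le\ \Big(1+\frac{2}{3^k-1}\Big)\LP+k\,c_{\max}
   \ \le\ \Big(1+\frac{1}{3^{k-1}}\Big)\LP+k\,c_{\max}.
\]
Moreover, for every sufficiently large integer $k$ some instance of P-TBC has
\[
\IP\ >\ \Big(1+\frac{1}{3^{k-1}}\Big)\LP+\frac k2\,c_{\max}.
\]
\end{theorem}

We begin with the upper bound. Fix $\lambda$, $X$ and $Y$ as in
Lemma~\ref{lem:two}. Let $V=X\cup Y$, and for an element $i$ let
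$V_i=\{j\in V: a_{ij}=1\}$ consist of the sets in $V$ that contain it.

\subsection{A tree on the two solutions}

The following ordering is known as the standard greedy form.

\begin{fact}[\cite{HKS85}]\label{fact:order}
The rows and columns of a totally balanced matrix can be ordered so that, whenever
$i\le i'$ and $j\le j'$, the equalities $a_{ij}=a_{ij'}=a_{i'j}=1$ imply
$a_{i'j'}=1$.
\end{fact}

\begin{lemma}\label{lem:tree}
There is a rooted tree $T$ on $V$ in which every nonempty $V_i$ is connected.
\end{lemma}

\begin{proof}
Order $A$ as in Fact~\ref{fact:order} and make the last set of $V$ the root. For
every other $j\in V$, take the first element $i$ that $j$ shares with some later set
of $V$, and let the parent of $j$ be any $j'\in V_i$ with $j'>j$. If there is no such
element, let the parent be the root. Parents come later than their children, so this
is a tree.

Suppose that $j\in V_{i'}$ is not the last set of $V_{i'}$. Then the element $i$
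above exists and $i\le i'$, so the parent of $j$ lies in $V_{i'}$ by
Fact~\ref{fact:order}. Hence every set of $V_{i'}$ is joined to the last one by a
path inside $V_{i'}$.
\end{proof}

\subsection{Merging two solutions}

Suppose we buy a few sets $K\subseteq V$. By Lemma~\ref{lem:tree}, different
components of $T-K$ share no uncovered element. We may therefore choose between $X$
and $Y$ separately in each component. We record the choice by a $0$ or a $1$.

\begin{definition}
A vector $f\in[0,1]^V$ is a \emph{$k$-split} if there is a \emph{separator}
$K\subseteq V$ with $|K|\le k$ such that, on each component of $T-K$, the vector $f$
is identically $0$ or identically $1$.
\end{definition}

Note that $f$ may be fractional on $K$. To keep track of coverage, let
$\chi_i(Z)$ be $1$ if $Z$ covers element $i$, and $0$ otherwise. Assign each element
$i$ covered by $V$ to an arbitrary set $j(i)\in V_i$, and give each $j\in V$ the
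possibly negative weight
\[
b_j=\sum_{i\,:\,j(i)=j}p_i\,\big(\chi_i(Y)-\chi_i(X)\big).
\]
The total weight is $b(V)=p(Y)-p(X)$.

\begin{lemma}\label{lem:merge}
For every $k$-split $f$ there is $D\subseteq V$ with
\[
p(D)\ge p(X)+b\cdot f
\qquad\text{and}\qquad
c(D)\le c(X)+\lambda\,b\cdot f+k\,c_{\max}.
\]
\end{lemma}

\begin{proof}
Let $K$ be a separator for $f$. Form the two opposite merges
\begin{align*}
D &=K\cup\{j\in X: f_j=0\}\cup\{j\in Y: f_j=1\},\\
D'&=K\cup\{j\in X: f_j=1\}\cup\{j\in Y: f_j=0\}.
\end{align*}
Every element $i$ covered by $V$ satisfies
\[
\chi_i(D)\ \ge\ (1-f_{j(i)})\,\chi_i(X)+f_{j(i)}\,\chi_i(Y).
\]
Indeed, if $K$ covers $i$, the left side is $1$. Otherwise $V_i$ lies in a single
component of $T-K$. There $D$ agrees with $X$ (if $f_{j(i)}=0$) or with $Y$ (if
$f_{j(i)}=1$), so equality holds. Multiplying by $p_i$ and summing gives
$p(D)\ge p(X)+b\cdot f$.

The same argument applied to $\mathbf 1-f$ gives $p(D')\ge p(Y)-b\cdot f$. Hence,
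by~\eqref{eq:Y},
\[
c(D')\ \ge\ c(Y)-\lambda\,b\cdot f.
\]
A set outside $K$ occurs as many times in $D$ and $D'$ as it does in $X$ and $Y$. A
set in $K$ occurs twice in the former pair and at least once in the latter. Thus
\[
c(D)+c(D')\ \le\ c(X)+c(Y)+k\,c_{\max}.
\]
Subtracting the previous inequality gives the bound on $c(D)$.
\end{proof}

It remains to steer $b\cdot f$ to the value we need. This is the separator lemma
of~\cite{CGP78}, with signed weights.

\begin{lemma}\label{lem:split}
If $0\le\tau\le b(V)$, then for every $k\ge0$ there is a $k$-split $f$ with
$|\tau-b\cdot f|\le\tau/3^k$.
\end{lemma}

\begin{proof}
For $k=0$ take $f=0$. Now let $f$ be a $k$-split with separator $K$ and error
$\Delta=\tau-b\cdot f$. It suffices to find a $(k+1)$-split whose error is at most
$|\Delta|/3$ in absolute value, and we may assume $\Delta\ne0$.

Let $e=1$ if $\Delta>0$ and $e=0$ if $\Delta<0$. Put $w_j=b_j(e-f_j)/\Delta$, which
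is the fraction of the error removed by resetting $f_j$ to $e$. Resetting all entries
would reach or pass $\tau$, because $0\le\tau\le b(V)$. In other words, $w(V)\ge1$.
Let $v$ be a deepest vertex whose subtree $T_v$ has $w(T_v)\ge2/3$.

Reset $f$ to $e$ on the subtrees of the children of $v$, one whole subtree at a time,
and then move $f_v$ continuously to $e$. The fraction of the error removed starts at
$0$ and ends at $w(T_v)\ge2/3$. By the choice of $v$, each upward jump is smaller
than $2/3$. Stop as soon as the fraction is at least $2/3$. It then lies in
$[2/3,4/3]$, so the new error is at most $|\Delta|/3$ in absolute value. Each
component of $T-v$ was either reset entirely or left alone, so $K\cup\{v\}$ is a
separator for the new vector.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $t=P-p(X)$, so that $0\le t\le b(V)$. Put
\[
\tau=\frac{t}{1-3^{-k}}
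\qquad\text{and}\qquad
\gamma=\frac{1+3^{-k}}{1-3^{-k}}=1+\frac{2}{3^k-1}.
\]
There is a $k$-split $f$ with $t\le b\cdot f\le\gamma t$: use Lemma~\ref{lem:split}
if $\tau\le b(V)$, and take $f=\mathbf 1$ otherwise. The solution $D$ of
Lemma~\ref{lem:merge} then has $p(D)\ge P$, and by~\eqref{eq:X},
\[
c(D)\ \le\ \gamma\,\big(c(X)+\lambda t\big)+k\,c_{\max}\ \le\ \gamma\,\LP+k\,c_{\max}.
\]
Finally, $\gamma\le1+1/3^{k-1}$ because $3^k-1\ge2\cdot3^{k-1}$.
\end{proof}

\subsection{Integrality gap example}\label{sec:example}

Take the complete binary tree with levels $0,\dots,h-1$, where level $\ell$ has
$2^\ell$ vertices, and let $E$ be its edge set. The sets of our instance are the
vertices, each of cost $1$. Every edge is an element of profit $M=3\cdot2^h$,
covered by its two endpoints. Every leaf also covers a private element of profit
$3$. The incidence matrix is totally balanced, since a cycle submatrix could use only
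edge rows and would give a cycle in the tree.

Let $x$ equal $2/3$ on even levels and $1/3$ on odd levels, and let $\mu_\ell$ be its
sum over level $\ell$. Then $3\mu_\ell$ is a power of two with odd exponent, so
$\mu_\ell\in\mathbb Z+\frac23$. Set the target to
\[
P=M\,|E|+3\,\mu_{h-1}.
\]
The vector $x$ is feasible, with $r=0$ on the edges and $r=1-x_v$ on the private
element of each leaf $v$. Hence $\LP\le\sum_\ell\mu_\ell<2^h$.

\begin{lemma}\label{lem:example}
In this instance $\IP\ge\LP+h/3$.
\end{lemma}

\begin{proof}
Suppose a feasible integral solution takes $\mu_\ell+\delta_\ell$ vertices from level
$\ell$. Then $\delta_\ell\in\mathbb Z+\frac13$, and it suffices to show that
$\sum_\ell\delta_\ell\ge h/3$. To reach the target we need $\delta_{h-1}\ge0$. Also,
every edge must be covered, since $M$ exceeds the total private profit. Counting the
$2^{\ell+1}=2\mu_\ell+\mu_{\ell+1}$ edges between levels $\ell$ and $\ell+1$ gives
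\[
2\delta_\ell+\delta_{\ell+1}\ge0\qquad(0\le\ell<h-1).
\]
If $\delta_\ell<0$, then $\delta_\ell\le-2/3$ and $\ell<h-1$. It follows that
$\delta_{\ell+1}>0$ and $\delta_\ell+\delta_{\ell+1}\ge-\delta_\ell\ge2/3$. Pair each
such level with the next one. The pairs are disjoint and contribute at least $2/3$
each, and every unpaired level contributes at least $1/3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Choose $h=\lfloor 3k/2\rfloor+1$. Lemma~\ref{lem:example} gives
$\IP\ge\LP+\frac k2+\frac16$. On the other hand,
\[
\frac{\LP}{3^{k-1}}\ <\ \frac{2^h}{3^{k-1}}\ \le\ 6\,\Big(\frac89\Big)^{k/2},
\]
which is below $\frac16$ for all large $k$. Since $c_{\max}=1$, the bound follows.
\end{proof}

\section{Concluding remarks and open problems}

The proof is constructive. The solutions $X$ and $Y$ can be found by parametric
search, as in~\cite{M08}, and the tree and the split take polynomial time to build.
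The merge above can therefore replace Mestre's in his approximation algorithms for
Partial Multicut and Partial Path Hitting on Trees. There is no conflict with his
separate lower bound for black-box algorithms on general instances: we assume nothing
about the algorithm, but Lemma~\ref{lem:tree} uses the structure of the matrix.

That structure is needed. Mestre asked whether the upper bound extends to totally
unimodular matrices, and a stripped-down form of his black-box example shows that it
does not. For even $q$, let the sets be the vertices of $K_{q,q}$, with cost $2$ on
the left and $1$ on the right. Each edge is an element of profit $q+1$, and each left
vertex has a private element of profit $1$. This matrix is totally unimodular. For
$P=(q+1)q^2+q/2$, the vector $x\equiv1/2$ shows that $\LP\le3q/2$. An integral
solution must contain one whole side and at least half of the left side, so
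$\IP\ge2q$. This violates the upper bound for $k=3$ once $q>18$.

For totally balanced matrices, an additive error of $k\,c_{\max}$ leaves a relative
error of $O(3^{-k})$. Lemma~\ref{lem:example} with $h=3k+1$ shows that the relative
error can be $\Omega(8^{-k})$. What is the correct base?

\end{document}
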